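# The One-Third Conjecture on Fermat–Weber Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermat–Weber center of a convex body $K$ is the point whose mean distance $\mu(K)$ to the points of $K$ is least. It has been conjectured that $\mu(K)\le\frac13\operatorname{diam}K$ in the plane. We prove this, with equality only for disks. We also show that the mean distance between two independent uniform points of a planar convex body is at most $\frac{64}{45\pi}\operatorname{diam}K$, again with equality only for disks. In all sufficiently high dimensions, the ball is extremal for neither problem.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body of diameter $D=D(K)$, and let $X,X_1,X_2$ be independent uniform points of $K$. Put
$$
\mu(K)=\min_{z\in\mathbb R^d}\mathbb E|X-z|,\qquad \Delta(K)=\mathbb E|X_1-X_2|.
$$
The minimizing point is the *Fermat–Weber center* of $K$. A disk has $\mu=D/3$, and the one-third conjecture states that
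$$
\mu(K)\le \frac{D}{3}\tag{1.1}
$$
for every planar convex body. The study of the ratio $\mu/D$ goes back to Carmi, Har-Peled and Katz [4]. The conjecture is recorded, for example, in [5].

Abu-Affash and Katz proved $\mu\le\frac{2}{3\sqrt3}D\approx0.3849\,D$ [1]. Dumitrescu, Jiang and Tóth lowered the constant to $\frac{2(4-\sqrt3)}{13}<0.3490$, confirmed (1.1) for centrally symmetric bodies, and established the sharp lower bound $\mu>D/6$ [5]. The best general upper bound known to us is that of Tan and Jiang [10]:
$$
\mu(K)\le\frac{99-50\sqrt3}{36}\,D<0.3444\,D .
$$

Bounds for $\Delta$ in terms of the diameter were studied, for general compact sets, by Burgstaller and Pillichshammer [3]. For planar convex bodies, Bonnet, Gusakova, Thäle and Zaporozhets [2] proved that $\Delta$ is less than one sixth of the perimeter. This gives
$$
\Delta(K)<\frac{\pi}{6}\,D\approx0.5236\,D,
$$
while a disk has $\Delta=\frac{64}{45\pi}D\approx0.4527\,D$.

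We prove (1.1) in Corollary 3.1 and show in Corollary 3.2 that the disk also maximizes $\Delta/D$. Both statements hold for all moments of order $0<p\le2$. Their high-dimensional analogues fail, see Example 4.2 and Theorem 4.3.

Section 2 has parallels with Shen's proof of the planar Zaporozhets–Tarasov conjecture [8]. There, mean distances are controlled by second moments, using projections onto lines, identities for the Gini mean difference, and Khintchine's factorization of a monotone density. For $\Delta$, we borrow the first two tools to compare a body with a disk, rather than with its own boundary.

**Definition 1.1.** For a bounded real random variable $\xi$ with an independent copy $\xi'$, and for $p>0$, put
$$
\mathcal D_p(\xi)=\mathbb E|\xi-\xi'|^p .
$$
Thus $\mathcal D_1$ is the *Gini mean difference*.

The next inequality is classical, see [9]. For $p=1$ it follows from the mixture identity in [8, Lemma 1.2].

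**Lemma 1.2.** *If $\xi,\eta$ are independent bounded real random variables and $0<p<2$, then*
$$
\mathcal D_p(\xi)+\mathcal D_p(\eta)\le2\,\mathbb E|\xi-\eta|^p .
$$

*Proof.* By scaling, $|s|^p=c_p\int_0^\infty(1-\cos ts)\,t^{-1-p}\,dt$ for some $c_p>0$. Taking expectations gives
$$
2\,\mathbb E|\xi-\eta|^p-\mathcal D_p(\xi)-\mathcal D_p(\eta)
=c_p\int_0^\infty\bigl|\mathbb Ee^{it\xi}-\mathbb Ee^{it\eta}\bigr|^2\,t^{-1-p}\,dt\ge0.\qquad\square
$$

Both planar results rest on the following bound for the moment of inertia.

**Theorem 1.3.** *Let $K\subset\mathbb R^2$ be a convex body of diameter $D$. Let $o$ and $R$ be the center and the radius of the smallest disk containing $K$. Then*
$$
\mathbb E|X-o|^2\le\frac{D^2}{8}-\frac{27}{32}\Bigl(R-\frac D2\Bigr)^2 .\tag{1.2}
$$
*Moreover, $\mathbb E|X-o|^2=D^2/8$ only if $K$ is a disk or a half-disk.*

The point $o$ was also the trial center in [1, 5].

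**Plan.** In Section 2 we show that, when the second moment is prescribed, the disk maximizes both mean distances. In Section 3 we prove Theorem 1.3. With $o=0$ and $D=2$, the task is to bound
$$
J(K)=\int_K\Bigl(|x|^2-\frac12\Bigr)dx .
$$
The integrand changes sign, so $J$ is not monotone under inclusion. Nevertheless, we find a body of constant width $C\supset K$ for which the comparison $J(K)\le J(C)$ holds separately on each ray from the origin. The support function of $C$ alternates six times between its extreme values, and this forces $J(C)\le0$.

## 2. The radial-factor theorem

**Theorem 2.1.** *Let $K\subset\mathbb R^2$ be a convex body, let $z\in K$, and define $a>0$ by*
$$
a^2=2\,\mathbb E|X-z|^2 .
$$
*Let $Y,Y_1,Y_2$ be independent uniform points of the disk $\{|y|\le a\}$. Then, for every continuous concave function $\phi$ on $[0,\infty)$,*
$$
\mathbb E\,\phi(|X-z|^2)\le\mathbb E\,\phi(|Y|^2).\tag{2.1}
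$$
*Furthermore, for $0<p\le2$,*
$$
\mathbb E|X_1-X_2|^p\le\mathbb E|Y_1-Y_2|^p .\tag{2.2}
$$

**Remark 2.2.** Theorem 1.3 and the Cauchy–Schwarz inequality give only $\mu\le D/\sqrt8\approx0.3536\,D$, which is weaker than the bounds of [5, 10]. The loss occurs because $|X-o|$ is far from constant even in a disk. The factorization below isolates this part of the randomness.

For a convex body $K$ containing the origin, possibly on its boundary, write
$$
\rho_K(\theta)=\max\{r\ge0:\ ru_\theta\in K\},\qquad u_\theta=(\cos\theta,\sin\theta).
$$
The following proposition plays the role of [8, Proposition 2.3]. It is an instance of the multidimensional Khintchine representation of Olshen and Savage [7].

**Proposition 2.3.** *If $0\in K$, then $X=TB$, where $T$ has density $2t$ on $[0,1]$ and the random vector $B$ is independent of $T$.*

*Proof.* The polar coordinates of $X$ have density $r/|K|$ on $\{0<r\le\rho_K(\theta)\}$. After the substitution $r=t\rho_K(\theta)$, the pair $(T,\Theta)$ has the product density
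$$
2t\cdot\frac{\rho_K(\theta)^2}{2|K|}.
$$
Take $B=\rho_K(\Theta)u_\Theta$. $\square$

**Lemma 2.4.** *Let $Y$ be uniform in a disk centered at the origin, and let $0<p<2$. Then $\mathbb E|x-Y|^p=\phi_p(|x|^2)$ for a continuous concave function $\phi_p$ on $[0,\infty)$.*

*Proof.* Fix $\varepsilon>0$ and put $s=|x|^2+\varepsilon$. The Laplacian of the smooth function $k(x)=s^{p/2}$ is
$$
\ell(x)=p^2s^{p/2-1}+p(2-p)\,\varepsilon\,s^{p/2-2}.
$$
This is a positive decreasing function of $|x|$, hence a mixture of indicators of centered disks. The area of the intersection of two disks does not increase when their centers move apart. Therefore $m(x)=\mathbb E\,\ell(x-Y)$ is a nonincreasing function of $|x|$.

Write $\mathbb E\,k(x-Y)=\psi(|x|^2)$. The Laplacian of this function is $m$, so the divergence theorem gives
$$
\psi'(r^2)=\frac1{4\pi r^2}\int_{|x|\le r}m(x)\,dx .
$$
The right-hand side is nonincreasing in $r$, and hence $\psi$ is concave. As $\varepsilon\to0$, the function $\psi$ converges locally uniformly to $\phi_p$. $\square$

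*Proof of Theorem 2.1.* We may assume that $z=0$ and that $Y$ is independent of $X$. Write $X=TB$ as in Proposition 2.3. Since $\mathbb ET^2=1/2$, we have $\mathbb E|B|^2=a^2$. Jensen's inequality, applied conditionally on $T$, yields
$$
\mathbb E\,\phi(T^2|B|^2)\le\mathbb E\,\phi(T^2a^2).
$$
The variable $aT$ has the law of $|Y|$, so this is (2.1).

For $p=2$, inequality (2.2) holds because
$$
\mathbb E|X_1-X_2|^2\le2\,\mathbb E|X|^2=a^2=\mathbb E|Y_1-Y_2|^2 .
$$
For $0<p<2$, apply Lemma 1.2 to the projections $\langle X,u_\theta\rangle$ and $\langle Y,u_\theta\rangle$, and integrate over $\theta$. Since $\int_0^{2\pi}|\langle x,u_\theta\rangle|^p\,d\theta$ is a fixed positive multiple of $|x|^p$, we obtain
$$
\mathbb E|X_1-X_2|^p+\mathbb E|Y_1-Y_2|^p\le2\,\mathbb E|X-Y|^p .
$$
By Lemma 2.4 and (2.1),
$$
\mathbb E|X-Y|^p=\mathbb E\,\phi_p(|X|^2)\le\mathbb E\,\phi_p(|Y|^2)=\mathbb E|Y_1-Y_2|^p .
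$$
The last two displays give (2.2). $\square$

## 3. Proof of Theorem 1.3

We use three classical facts, for which see [6].

1. The center of the smallest disk containing $K$ lies in the convex hull of the points where $K$ meets the boundary of that disk.
2. The radius of this disk satisfies $D/2\le R\le D/\sqrt3$ (Jung's theorem).
3. Every planar set of diameter $D$ is contained in a convex body of constant width $D$ (Pál's theorem).

Normalize so that $o=0$ and $D=2$, and write
$$
R=1+\delta,\qquad 0\le\delta\le\frac2{\sqrt3}-1<\frac14 .
$$
By fact 1, $0\in K$. In polar coordinates,
$$
J(K)=\int_K\Bigl(|x|^2-\frac12\Bigr)dx=\frac14\int_0^{2\pi}\bigl(\rho_K^4-\rho_K^2\bigr)\,d\theta .\tag{3.1}
$$

Suppose first that $\delta=0$. Then $\rho_K\le1$, so $J(K)\le0$, which is (1.2). If $J(K)=0$, then $\rho_K\in\{0,1\}$ almost everywhere. On the open set of directions whose rays meet the interior of $K$, the function $\rho_K$ is positive and continuous, so it equals $1$ there. Hence $K$ is a convex sector of the unit disk. By fact 1 its angle is at least $\pi$, so $K$ is a half-disk or the whole disk.

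From now on let $\delta>0$.

**Comparison with a body of constant width.** By fact 1 and Carathéodory's theorem, the origin lies in the convex hull of at most three points of $K$ of norm $R$. Two points cannot suffice, since $2R>2$. We thus obtain a triangle $v_1v_2v_3\subset K$ that contains the origin and has $|v_i|=R$.

Each side of this triangle is a chord of length at most $2$ in a circle of radius $R$. Its line is therefore at distance at least $\sqrt{R^2-1}$ from the origin. Consequently the origin is interior to the triangle, and
$$
\rho_K^2\ge R^2-1=2\delta+\delta^2 .\tag{3.2}
$$

Since $K\subset\{|x|\le1+\delta\}$, the set $K\cup\{|x|\le1-\delta\}$ still has diameter $2$. By fact 3, it lies in a convex body $C$ of constant width $2$. Then $\rho_C\ge\rho_K$ and $\rho_C\ge1-\delta$. Together with (3.2), this gives
$$
\rho_C^2+\rho_K^2\ge(1-\delta)^2+2\delta+\delta^2=1+2\delta^2 .
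$$
Applying (3.1) to both bodies, we conclude that
$$
J(C)-J(K)=\frac14\int_0^{2\pi}\bigl(\rho_C^2-\rho_K^2\bigr)\bigl(\rho_C^2+\rho_K^2-1\bigr)\,d\theta\ge0 .\tag{3.3}
$$

**The support function.** Put $h(\theta)=\max_{x\in C}\langle x,u_\theta\rangle$. Then
$$
|C|=\frac12\int_0^{2\pi}\bigl(h^2-h'^2\bigr),\qquad
\int_C|x|^2\,dx=\frac14\int_0^{2\pi}\Bigl(h^4-2h^2h'^2-\frac13h'^4\Bigr).\tag{3.4}
$$

To verify this, assume first that $h$ is smooth and $h+h''>0$. The boundary point with outer normal $u_\theta$ has squared norm $h^2+h'^2$, and the element of arclength is $(h+h'')\,d\theta$. The divergence theorem for the field $|x|^px$ gives, for $p\ge0$,
$$
(p+2)\int_C|x|^p\,dx=\int_0^{2\pi}\bigl(h^2+h'^2\bigr)^{p/2}\,h\,(h+h'')\,d\theta .\tag{3.5}
$$
For $p=0$ and $p=2$ this becomes (3.4), because
$$
\int hh''=-\int h'^2,\qquad \int h^3h''=-3\int h^2h'^2,\qquad \int hh'^2h''=-\frac13\int h'^4 .
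$$
In general, convolve $h$ with a nonnegative smooth approximate identity and add a small positive constant. The resulting support functions converge uniformly to $h$, and their derivatives converge to $h'$ in $L^4$. Hence (3.4) passes to the limit.

Now write $h=1+g$. Constant width means $g(\theta+\pi)=-g(\theta)$. Since $h\ge1-\delta$, it follows that $|g|\le\delta$. It also follows that every monomial of odd degree in $(g,g')$ has integral zero. Thus (3.4) yields
$$
4J(C)=\int_0^{2\pi}\Bigl(5g^2+g^4-g'^2-2g^2g'^2-\frac13g'^4\Bigr)
\le\int_0^{2\pi}\Bigl(\frac{81}{16}g^2-g'^2\Bigr),\tag{3.6}
$$
where we used $g^2\le1/16$.

**Six alternations.** Write $v_i=Ru_{\theta_i}$ with $\theta_1<\theta_2<\theta_3<\theta_1+2\pi$. Since $v_i\in C$, we have $g(\theta_i)=\delta$, and hence $g(\theta_i\pm\pi)=-\delta$. The origin is interior to the triangle, so all three gaps between the angles are smaller than $\pi$. Therefore
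$$
\theta_1<\theta_3-\pi<\theta_2<\theta_1+\pi<\theta_3<\theta_2+\pi<\theta_1+2\pi .
$$
On each of these six intervals, $g$ passes from one of the values $\pm\delta$ to the other.

We estimate the cost of these passages by the device of Modica and Mortola. For $k>0$,
$$
g'^2+k^2(\delta^2-g^2)\ge2k\,|g'|\sqrt{\delta^2-g^2}.
$$
Over each of the six intervals, the integral of the right-hand side is at least
$$
2k\int_{-\delta}^{\delta}\sqrt{\delta^2-s^2}\,ds=\pi k\delta^2 .
$$
Summing gives the Wirtinger-type inequality
$$
\int_0^{2\pi}\bigl(g'^2-k^2g^2\bigr)\ge2\pi k(3-k)\,\delta^2 .\tag{3.7}
$$

Taking $k=9/4$ and using (3.3) and (3.6), we get
$$
J(K)\le J(C)\le-\frac{27\pi}{32}\,\delta^2 .
$$
Taking $k=1$ and using (3.4), we get $|K|\le|C|=\pi-\frac12\int_0^{2\pi}(g'^2-g^2)\le\pi$. Hence
$$
\mathbb E|X|^2=\frac12+\frac{J(K)}{|K|}\le\frac12-\frac{27}{32}\,\delta^2 .
$$
This is (1.2). In particular $\mathbb E|X|^2<1/2$ whenever $\delta>0$, which settles the equality statement as well. $\square$

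Let $c=\mathbb EX$ be the centroid of $K$. Then $\mathbb E|X-c|^2=\mathbb E|X-o|^2-|c-o|^2$, and $c\ne o$ for a half-disk. Theorem 1.3 therefore shows that
$$
a:=\bigl(2\,\mathbb E|X-c|^2\bigr)^{1/2}\le\frac D2,\quad\text{with equality only for disks.}\tag{3.8}
$$

**Corollary 3.1.** *For every planar convex body $K$,*
$$
\mu(K)\le\frac D3 .
$$
*More generally, $\mathbb E|X-c|^p\le\frac2{p+2}\,(D/2)^p$ for $0<p\le2$. In each case equality holds if and only if $K$ is a disk.*

*Proof.* Apply (2.1) with $z=c$ and $\phi(s)=s^{p/2}$. This gives
$$
\mathbb E|X-c|^p\le\mathbb E|Y|^p=\frac{2}{p+2}\,a^p .
$$
Now use (3.8) and $\mu(K)\le\mathbb E|X-c|$. For a disk, the convex function $z\mapsto\mathbb E|X-z|$ is symmetric about $c$. It is therefore minimal at $c$, and equality holds throughout. $\square$

**Corollary 3.2.** *Let $0<p\le2$. Among planar convex bodies of a given diameter, the disk is the only maximizer of $\mathbb E|X_1-X_2|^p$. In particular,*
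$$
\Delta(K)\le\frac{64}{45\pi}\,D .
$$

*Proof.* Apply (2.2) with $z=c$. Its right-hand side is a fixed positive multiple of $a^p$, so the first claim follows from (3.8). The constant comes from the classical value $\frac{128}{45\pi}$ of the mean distance in the unit disk. $\square$

**Remark 3.3.** For small $\varepsilon>0$, the support function $h=1+\varepsilon\cos3\theta$ defines a body with $D=2$, $o=c=0$ and $R=1+\varepsilon$. For this body the right-hand side of (3.5) equals $2\pi\bigl(1+\frac14(p+2)(p-8)\varepsilon^2+O(\varepsilon^3)\bigr)$. Hence
$$
\mathbb E|X|^p=\frac2{p+2}\Bigl(1+\frac{p(p-6)}4\,\varepsilon^2+O(\varepsilon^3)\Bigr).
$$
The case $p=2$ shows that the remainder in (1.2) has the correct order, and that $27/32$ cannot be replaced by a number larger than $1$. The expansion also shows that the moment bound of Corollary 3.1 fails for $p>6$. We do not decide the range $2<p\le6$.

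## 4. A high-dimensional observation

A ball in $\mathbb R^d$ satisfies
$$
\frac{\mu}{D}=\frac{d}{2(d+1)}<\frac12,\qquad
\frac{\Delta}{D}\le\sqrt{\frac{d}{2(d+2)}}<\frac1{\sqrt2}.
$$
We show that both $1/2$ and $1/\sqrt2$ are exceeded when $d$ is large. The coordinates of a typical point of a simplex have a skewed distribution, so no two typical points are close to antipodal about the center. Discarding the atypical points then reduces the diameter while keeping almost all of the volume.

For $x\in\mathbb R^d$, let $x^*$ be the nonincreasing step function on $(0,1)$ that takes the values $x_1,\dots,x_d$, each on an interval of length $1/d$. Put $e(t)=-\log t$, the nonincreasing quantile function of the standard exponential law. We write $\|\cdot\|$ for the norm of $L^2(0,1)$.

**Lemma 4.1.** *If $\|x^*-e\|\le\varepsilon$ and $\|y^*-e\|\le\varepsilon$, then*
$$
|x-y|\le\Bigl(\frac\pi{\sqrt3}+2\varepsilon\Bigr)\sqrt d .
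$$

*Proof.* By the rearrangement inequality, $|x-y|$ is largest when the coordinates of $x$ and $y$ are oppositely ordered. Hence
$$
\frac{|x-y|}{\sqrt d}\le\|x^*-y^*(1-\cdot)\|\le\|e-e(1-\cdot)\|+2\varepsilon .
$$
It remains to recall that $\int_0^1\log^2\frac{1-t}{t}\,dt=\frac{\pi^2}3$, the variance of the logistic law. $\square$

**Example 4.2.** For $0<\varepsilon<1$, put
$$
S_d=\Bigl\{x\in[0,\infty)^d:\ \sum_ix_i\le d+1\Bigr\},\qquad
G_{d,\varepsilon}=\{x\in S_d:\ \|x^*-e\|\le\varepsilon\},
$$
and let $K_{d,\varepsilon}$ be the convex hull of the compact set $G_{d,\varepsilon}$.

**Theorem 4.3.** *Fix $0<\varepsilon<1$. For all large $d$ the set $K_{d,\varepsilon}$ is a convex body, and*
$$
\liminf_{d\to\infty}\frac{\mu(K_{d,\varepsilon})}{D(K_{d,\varepsilon})}\ge\frac{1-\varepsilon}{\pi/\sqrt3+2\varepsilon},
\qquad
\liminf_{d\to\infty}\frac{\Delta(K_{d,\varepsilon})}{D(K_{d,\varepsilon})}\ge\frac{\sqrt2}{\pi/\sqrt3+2\varepsilon}.
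$$
*For $\varepsilon=1/100$ these bounds exceed $0.53$ and $0.77$, respectively. Thus, in all sufficiently high dimensions, the ball maximizes neither $\mu/D$ nor $\Delta/D$.*

*Proof.* Let $\xi_1,\xi_2,\dots$ be independent standard exponential variables. A uniform point of $S_d$ has the standard representation
$$
Z=\frac{d+1}{\xi_1+\dots+\xi_{d+1}}\,(\xi_1,\dots,\xi_d).
$$
By the Glivenko–Cantelli theorem and the law of large numbers, almost surely $Z^*\to e$ pointwise on $(0,1)$ and $\|Z^*\|^2\to2=\|e\|^2$. Together these imply $\|Z^*-e\|\to0$. Hence
$$
\frac{|G_{d,\varepsilon}|}{|S_d|}\longrightarrow1 .\tag{4.1}
$$
In particular, $K_{d,\varepsilon}$ has interior points for large $d$. Since $G_{d,\varepsilon}\subset K_{d,\varepsilon}\subset S_d$, a uniform point $X$ of $K_{d,\varepsilon}$ has the law of $Z$ conditioned on an event whose probability tends to one.

Taking the convex hull does not change the diameter, so Lemma 4.1 gives
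$$
D(K_{d,\varepsilon})\le\Bigl(\frac\pi{\sqrt3}+2\varepsilon\Bigr)\sqrt d .\tag{4.2}
$$

The function $z\mapsto\mathbb E|X-z|$ is convex and invariant under permutations of the coordinates. It therefore attains its minimum at a point $z=(s,\dots,s)$. The exponential law has variance $1$, so every $x\in G_{d,\varepsilon}$ satisfies
$$
\frac{|x-z|}{\sqrt d}=\|x^*-s\|\ge\|e-s\|-\varepsilon\ge1-\varepsilon .
$$
By (4.1), $\mu(K_{d,\varepsilon})\ge(1-\varepsilon-o(1))\sqrt d$.

For independent copies $Z_1,Z_2$ of $Z$, the law of large numbers gives
$$
\frac{|Z_1-Z_2|^2}{d}\longrightarrow\mathbb E(\xi_1-\xi_2)^2=2
$$
in probability. By (4.1), the same holds for $X_1,X_2$. Hence $\Delta(K_{d,\varepsilon})\ge(\sqrt2-o(1))\sqrt d$. Combining these two lower bounds with (4.2) proves the theorem. $\square$

**Remark 4.4.** Letting $\varepsilon\to0$, we see that the suprema of $\mu/D$ and $\Delta/D$ over convex bodies in $\mathbb R^d$ are at least $\sqrt3/\pi-o(1)$ and $\sqrt6/\pi-o(1)$, respectively. We do not know whether these constants are asymptotically sharp, or whether the ball is extremal for $d=3$.

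## 5. Declaration of AI use

This paper was written by an AI system. None of the proofs relies on a computer calculation.
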